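\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Th}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defe}{Definition}
\newtheorem{rem}{Remark}

\title{On embedding $n$ points in $l_\infty^{n-c}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Petrov, Stolyarov and Zatitskiy showed that, for fixed $c$ and large $n$,
the space $l_\infty^{n-c}$ contains an isometric copy of every $n$-point
metric space. We give a short proof, in which one construction replaces
their four.
\end{abstract}

For a finite metric space $(X,\rho)$ write $m(X)$ for the least $d$ such
that $l_\infty^d$ contains an isometric copy of $X$. Put
$\alpha(X)=|X|-m(X)$, and let $\alpha(n)$ be the least value of $\alpha(X)$
over all spaces with $n$ points. Fr\'echet's embedding by distance functions
gives $\alpha(n)\geq 1$, and D.~Wolfe \cite{W} obtained $\alpha(n)\geq 2$
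for $n\geq 4$. In the other direction, K.~Ball \cite{B} used graphs which
are hard to cover by complete bipartite subgraphs. With the graphs of
V.~R\"odl and A.~Ruci\'nski \cite{RR} his argument gives
$\alpha(n)=O(\log n)$, see \cite{FHJV}.

We reprove the following result of F.~V.~Petrov, D.~M.~Stolyarov and
P.~B.~Zatitskiy \cite{PSZ}.

\begin{Th}
$\alpha(n)\to+\infty$. In other words, for every integer $c>0$ and all
sufficiently large $n$, each metric space with $n$ points embeds
isometrically in $l_\infty^{n-c}$.
\end{Th}

The proof in \cite{PSZ}, the only earlier one known to us, makes the metric
generic, applies Ramsey's theorem to quadruples of points, and builds a
different covering by trees for each of four colours, three of them
recursively. From that paper we take the language of coverings, the
colouring, and the five-point relation (\ref{five}) below. Double stars
occur in its Case~321, and its Case~123 also gains one dimension at a time.
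The new point is that \emph{one and the same} family of double stars serves
every colour: the colour only tells us how to number the points. No
perturbation of the metric is needed, and the only result we use without
proof is Ramsey's theorem.

Say that a 1-Lipschitz function $f\colon X\to\mathbb{R}$ \textsl{covers} a
pair $xy$ if $|f(x)-f(y)|=\rho(x,y)$. Looking at the coordinates of an
embedding, we see that $m(X)$ is the least number of 1-Lipschitz functions
which together cover all pairs of distinct points. The function
$\rho(z,\cdot)$ covers all pairs containing $z$. Also, a 1-Lipschitz
function $g$ on a nonempty set $A\subset X$ has a 1-Lipschitz extension to
$X$, given by McShane's formula \cite{M}
\[
f(t)=\min_{x\in A}\bigl(g(x)+\rho(t,x)\bigr).
\]
Indeed, $f$ is a minimum of 1-Lipschitz functions, and for $t\in A$ the
minimum is attained at $x=t$.

Write $[pq\,|\,xy]=\rho(p,q)+\rho(x,y)$. The first lemma (compare
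\cite[Lemma~3]{PSZ}) tells when one function covers a double star.

\begin{lem}\label{star}
Let $p,q\in X$ and $P,Q\subset X$, and suppose that
$[px\,|\,qy]\leq[pq\,|\,xy]$ for all $x\in P$, $y\in Q$. Then one
1-Lipschitz function covers $pq$, all $px$ with $x\in P$, and all $qy$ with
$y\in Q$.
\end{lem}

\begin{proof}
Extend the function $-\rho(p,\cdot)$ from $P\cup\{q\}$ to $X$ by
\[
f(t)=\min_{x\in P\cup\{q\}}\bigl(\rho(t,x)-\rho(p,x)\bigr).
\]
Since $f(p)=0$, it covers $pq$ and all $px$. For $t=y\in Q$ the hypothesis
says that the minimum is attained at $x=q$, so $f(y)=f(q)+\rho(y,q)$.
\end{proof}

Here is the configuration which saves a dimension.

\begin{defe}
Distinct points $a_1,\dots,a_k,b_1,\dots,b_k$ form a \textsl{$k$-ladder} if
\begin{align}
[a_ia_h\,|\,b_ia_j]&\leq[a_ib_i\,|\,a_ha_j]
   &&\text{for } h<i<j,\label{one}\\
[a_ib_l\,|\,b_ia_j]&\leq[a_ib_i\,|\,b_la_j]
   &&\text{for } i<j,\ i<l,\label{two}\\
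[a_ka_h\,|\,b_kb_l]&\leq[a_kb_k\,|\,a_hb_l]
   &&\text{for } h<k,\ l<k.\label{three}
\end{align}
\end{defe}

\begin{lem}\label{gain}
If $X$ contains a $k$-ladder, $k\geq 2$, then $\alpha(X)\geq\alpha(k-1)+1$.
\end{lem}

\begin{proof}
For $i=1,\dots,k$ apply Lemma~\ref{star} with $p=a_i$, $q=b_i$ and
\[
P=\{a_h: h<i\}\cup\{b_l: l>i\},\qquad
Q=\begin{cases}
\{a_j: j>i\}&\text{if } i<k,\\
\{b_l: l<k\}&\text{if } i=k.
\end{cases}
\]
Its hypothesis is (\ref{one}) and (\ref{two}) for $i<k$, and (\ref{three})
for $i=k$. We get functions $f_1,\dots,f_k$. The pair $a_ia_h$, $h<i$, is
covered by $f_i$, the pair $a_ib_l$ by $f_{\min(i,l)}$, and the pair
$b_kb_l$, $l<k$, by $f_k$.

Inside the ladder only the pairs in $B=\{b_1,\dots,b_{k-1}\}$ remain. Cover
them by $m(B)$ functions on $B$, extended to $X$. Finally, add
$\rho(z,\cdot)$ for each $z$ outside the ladder. Thus
$m(X)\leq k+m(B)+(|X|-2k)$, that is,
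$\alpha(X)\geq k-m(B)=\alpha(B)+1\geq\alpha(k-1)+1$.
\end{proof}

\begin{lem}\label{find}
For each $k\geq 3$, every finite metric space with sufficiently many points
contains a $k$-ladder.
\end{lem}

\begin{proof}
Order the points arbitrarily. Four points $p<q<r<s$ split into two pairs in
three ways, which give the \textsl{separated}, \textsl{crossing} and
\textsl{nested} sums
\[
S=[pq\,|\,rs],\qquad C=[pr\,|\,qs],\qquad N=[ps\,|\,qr].
\]
Colour the quadruple by the signs ($+$, $0$ or $-$) of $S-C$, $S-N$ and
$C-N$. There are at most 27 colours. So by Ramsey's theorem \cite{R}, once
the number of points exceeds a bound depending only on $k$, there is a set
$Y$ of $2k$ points all of whose quadruples have one colour.

For five points $p<q<r<s<t$ of $Y$ we have
\begin{equation}\label{five}
(S-N)(p,q,r,s)+(S-N)(q,r,s,t)=(S-C)(p,q,s,t),
\end{equation}
because $\rho(q,r)$ and $\rho(r,s)$ cancel on the left. Hence $S-N$ and
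$S-C$ have the same sign on $Y$, and one of the three cases below holds
throughout $Y$. In each of them we number the points of $Y$ to get a ladder.
Every inequality (\ref{one})--(\ref{three}) compares two sums of one
quadruple, so it can be read off from the order of the four points.

\smallskip
\textbf{Case $S\leq C$, $S\leq N$.}
Take $a_1<\dots<a_k$, followed by all the $b$'s. The left sides of
(\ref{one}) and (\ref{three}) are separated, so these inequalities hold.
Inequality (\ref{two}) reads $N\leq C$ if $b_1<\dots<b_k$, and $C\leq N$ if
$b_k<\dots<b_1$. Choose the numbering for which it is true.

\smallskip
\textbf{Case $N\leq C\leq S$.}
Take $b_1<\dots<b_{k-1}<a_1<\dots<a_k<b_k$. In (\ref{one}), and in
(\ref{two}) with $l<k$, the left side is nested, since the other two points
lie between $b_i$ and $a_j$. In (\ref{two}) with $l=k$, and in
(\ref{three}), the right side is separated.

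\smallskip
\textbf{Case $C\leq N\leq S$.}
Take $b_1<a_1<b_2<a_2<\dots<b_k<a_k$. The left side of (\ref{one}) is
crossing, since $a_h<b_i<a_i<a_j$. The right sides of (\ref{two}) and
(\ref{three}) are separated.
\end{proof}

Theorem 1 follows by induction on $c$, starting from the bound
$\alpha(n)\geq 0$ given by the functions $\rho(z,\cdot)$. If
$\alpha(n)\geq c$ for all large $n$, fix $k\geq 3$ with $\alpha(k-1)\geq c$.
By Lemmas~\ref{find} and~\ref{gain}, $\alpha(n)\geq c+1$ for all large $n$.
This completes the proof.

\begin{rem}
Any four points form a 2-ladder: name them so that $[a_1b_1\,|\,a_2b_2]$ is
the largest of their three sums. So the case $k=2$ of Lemma~\ref{gain} is
Wolfe's theorem. For longer ladders we rely on Ramsey's theorem, and, as in
\cite{PSZ}, the resulting lower bound for $\alpha(n)$ grows very slowly. We
do not know whether $\log n$ is the true order of $\alpha(n)$.
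\end{rem}

\end{document}
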